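\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On triples of practical numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive integer $n$ is called {\it practical} when each of $1,\dots,n$ is a sum of distinct divisors of $n$. We show that for any three distinct integers $h_1,h_2,h_3$ of the same parity and all large $x$, at least $x/\log^6x$ integers $n\le x$ make $n+h_1$, $n+h_2$ and $n+h_3$ simultaneously practical. The conjectured order is $x/\log^3x$. This solves, for triples, a problem raised by Pomerance and Weingartner. The bound is uniform in the shifts, so it also applies to problems of Goldbach type.
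\end{abstract}
\maketitle

\section{Introduction}

Srinivasan \cite{Sri} gave the name {\it practical} to those integers $n\ge1$ for which all of $1,\dots,n$ are sums of distinct divisors of $n$. These numbers are about as scarce as the primes. Saias \cite{Sai} showed that their counting function has order $x/\log x$, and Weingartner \cite{W1} obtained the asymptotic formula predicted by Margenstern \cite{Mar}.

The analogue of the prime $k$-tuples conjecture asserts that, unless a congruence prevents it, the number of $n\le x$ with $n+h_1,\dots,n+h_k$ all practical has order $x/\log^kx$. Pomerance and Weingartner \cite{PW} proved the upper bound for every $k$. For $k=2$ they proved the lower bound $x/(\log x)^{9.5367}$, and the exponent was reduced to $8.3224$ in \cite{W2}. They left open the problem of finding a lower bound of this quality for $k\ge3$. Melfi \cite{Mel} had shown that $n-2,n,n+2$ are all practical infinitely often, but his recursive construction gives a very thin sequence. Here we come within a power of $\log x$ of the conjecture for every admissible triple.

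Following \cite{PW}, we treat a family of sequences at once. Given an arithmetic function $\theta$, the set $\cB_\theta$ consists of $1$ and the integers $p_1^{\alpha_1}\cdots p_k^{\alpha_k}$, with primes $p_1<\dots<p_k$ and positive exponents, such that
\begin{equation}\label{Bdef}
p_j\le\theta(p_1^{\alpha_1}\cdots p_{j-1}^{\alpha_{j-1}})\qquad(1\le j\le k).
\end{equation}
The choice $\theta(n)=\sigma(n)+1$ gives the practical numbers \cite{Sie,Ste}. The choice $\theta(n)=yn$, with $y\ge2$, gives the integers with $y$-dense divisors.

\begin{theorem}\label{thm}
Assume $\theta(n)\ge n+1$ for $n\ge1$. There is an absolute constant $x_0$ such that, if $x\ge x_0$ and $h_1,h_2,h_3\in[-x,x]$ are distinct integers of the same parity, then
\[
\bigl|\{1\le n\le x:\ |n+h_i|\in\cB_\theta\text{ for }i=1,2,3\}\bigr|\ge\frac{x}{(\log x)^{5.95}}.
\]
\end{theorem}

For practical numbers the parity condition is necessary, since $1$ is the only odd one. Combining Theorem \ref{thm} with \cite[Theorem 4]{PW}, we obtain the following.

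\begin{corollary}\label{cor1}
Fix distinct integers $h_1,h_2,h_3$ of the same parity. For large $x$, the number $T(x)$ of $n\le x$ with $n+h_1,n+h_2,n+h_3$ all practical satisfies
\[
\frac{x}{\log^6x}\le T(x)\ll_{h_1,h_2,h_3}\frac{x}{\log^3x}.
\]
\end{corollary}

Melfi \cite{Mel} also proved that every positive even number is a sum of two practical numbers. Versions of this statement with a third condition are found among the conjectures of Sun \cite{Sun}. Taking $x=m$ and the shifts $0,-m,m$ or $0,2,-m$ gives two such results.

\begin{corollary}\label{cor2}
For every sufficiently large even $m$, there are at least $m/\log^6m$ practical numbers $n<m$ for which $m-n$ and $m+n$ are both practical. The same holds with $n+2$ in place of $m+n$.
\end{corollary}

We expect the upper bound in Corollary \ref{cor1} to be the truth. Our method does not reach it, and it says nothing about $k\ge4$; see Remark \ref{rem:limits}.

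Correlations at two shifts have seen great progress, beginning with Tao \cite{Tao} and Helfgott and Radziwi\l\l\ \cite{HR}. Recent examples are the joint Dickman law for $n$ and $n+1$ \cite{OAI} and Walsh's work on divisor functions \cite{Wal}. For three consecutive integers there are theorems of Hildebrand \cite{Hil} and of Tao and Ter\"av\"ainen \cite{TT}, but these concern sets of positive density.

We now describe the proof. As in \cite{PW}, we prescribe a practical divisor of $n+h_1$ of size nearly $x^{1/2}$, which almost always makes $n+h_1$ practical. There is then room to give each of $n+h_2$ and $n+h_3$ a practical divisor of size nearly $x^{1/4}$. An integer with such a divisor fails to be practical with probability less than $0.46$. A union bound therefore finishes the proof, provided this probability is unaffected by the conditions at the other two shifts. Those conditions have modulus about $x^{3/4}$, far beyond the Bombieri--Vinogradov range.

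The main step, Proposition \ref{prop}, shows that the divisor of size $x^{1/4}$ at one shift is independent of {\it arbitrary} bounded functions of the large prime factors at the other two. It uses the Cauchy--Schwarz inequality twice. The first application, and the change of variables \eqref{subst}, are taken from \cite{OAI}. After the second, all cancellation comes from the third shift. Because our sets are sparse, the diagonal terms are acceptable only if a certain numerical inequality holds (Lemma \ref{lem:J}). It does hold, narrowly, for a suitable choice of the small prime factors.

\section{Some lemmas}

Write $\cB$ for $\cB_\theta$ with $\theta(n)=n+1$. It suffices to prove Theorem \ref{thm} for $\cB$. Throughout, $\eps>0$ is a sufficiently small absolute constant and $x$ is large. Implied constants may depend on $\eps$, but all estimates are uniform in the $h_i$. Put
\[
L=\log x,\qquad \ell=\log L,\qquad z_0=L^{100},\qquad z_1=x^{1/\ell^4},\qquad z=x^{1/\ell^2}.
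\]
We write $O(L^{-\infty})$ for a quantity that is $O_C(L^{-C})$ for every fixed $C$. The functions $\tau,\omega,\Omega,P^-,P^+$ have their usual meanings.

For an integer $n\ne0$, write $|n|=n^\flat n^\sharp$, where $P^+(n^\flat)\le z<P^-(n^\sharp)$, and call $n$ {\it rough} if $n^\flat=1$. A {\it core} is a positive integer whose prime factors all lie in $(z_0,z_1]$, and $n^*$ denotes the largest core dividing $n$. Let $\bn$ be the random core with
\[
\PP(\bn=n)=\frac\kappa n,\qquad \kappa=\prod_{z_0<p\le z_1}\Bigl(1-\frac1p\Bigr).
\]
Note that $L^{-1}\le\kappa\le L^{-1+o(1)}$. By Rankin's method,
\begin{equation}\label{rankin}
|\{1\le n\le2x:n^\flat>x^{\eps/4}\}|=O(xL^{-\infty}).
\end{equation}

\begin{lemma}\label{lem:mult}
If $n\in\cB$ and $P^+(k)\le n$, then $nk\in\cB$.
\end{lemma}

\begin{proof}
We may assume that $k=p$ is prime. The case $p>P^+(n)$ is clear. Otherwise, condition \eqref{Bdef} for $p$ in $np$ follows from the condition for the least prime factor $p'\ge p$ of $n$. The conditions for the other primes only become weaker.
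\end{proof}

By a {\it linear form} we mean a polynomial of degree one with integer coefficients.

\begin{lemma}\label{lem:sieve}
Let $y\in\{z_1,z\}$ and $D=y^{\eps\ell^2/4}$. Let $f_1,\dots,f_r$ be linear forms, with $r\le12$. Suppose that $\Phi:\mathbb Z\to[0,1]$ is such that $\Phi(s)$ depends only on the $y$-smooth parts of the $f_i(s)$, when none of the $f_i(s)$ vanishes. Then there are functions $\Phi^-\le\Phi\le\Phi^+$ of the form
\[
\Phi^\pm(s)=\sum_{\substack{d\le D\\P^+(d)\le y}}\ \sum_{b\bmod d}\gamma^\pm_{d,b}\,1_{s\equiv b\,(d)},
\qquad\sum_{b\bmod d}|\gamma^\pm_{d,b}|\ll\tau(d)^{O(1)},
\]
whose mean values differ by $O(L^{-\infty})$. In particular, the sum of $\Phi$ over an arithmetic progression with $X$ terms, whose difference has no prime factor $\le y$, is
\begin{equation}\label{APsum}
X\overline\Phi+O(XL^{-\infty}+D^2),
\end{equation}
where $\overline\Phi$ is the mean of $\Phi$ for $s$ uniformly distributed in $\prod_{p\le y}\mathbb Z_p$.
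\end{lemma}

\begin{proof}
We may divide each $f_i$ by the gcd of its coefficients. For a tuple $\mathbf w=(w_1,\dots,w_r)$, let $\chi_{\mathbf w}$ be the indicator of the set of $s$ for which each $f_i(s)$ has $y$-smooth part $w_i$. We consider only tuples for which this set is nonempty, and let $\phi_{\mathbf w}$ be the value of $\Phi$ on it.

The set is obtained from one class modulo $w=\lcm(w_1,\dots,w_r)$ by deleting, for each $p\le y$, at most $\min(r,p-1)$ subclasses modulo $pw$. The fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, at level $D^{1/2}$, gives a minorant $\chi^-_{\mathbf w}\le\chi_{\mathbf w}$ whose mean is $1+O(e^{-\eps\ell^2/8})$ times that of $\chi_{\mathbf w}$. Summing over $w_1\cdots w_r\le D^{1/2}$, put
\[
\Phi^-=\sum_{\mathbf w}\phi_{\mathbf w}\chi^-_{\mathbf w},\qquad
\Phi^+=1-\sum_{\mathbf w}(1-\phi_{\mathbf w})\chi^-_{\mathbf w}.
\]
These have the required form, and $\Phi^+-\Phi^-=1-\sum\chi^-_{\mathbf w}$. By Rankin's method, the omitted tuples have total density $O(L^{-\infty})$. The lemma follows.
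\end{proof}

\begin{lemma}\label{lem:indep}
Let $f_1,\dots,f_r$, with $r\le5$, be pairwise nonproportional linear forms with coefficients in $[-x^2,x^2]$. Suppose that no prime in $(z_0,z_1]$ divides both coefficients of any one form. If $s$ is uniformly distributed in an interval of at least $z^{1/4}$ integers, then the law of $(f_1(s)^*,\dots,f_r(s)^*)$ is within $O(L^{-98})$, in total variation, of the law of $r$ independent copies of $\bn$.
\end{lemma}

\begin{proof}
By \eqref{APsum} with $y=z_1$, we may take $s$ uniform in $\prod_{p\le z_1}\mathbb Z_p$. Different primes are then independent. For $z_0<p\le z_1$, compare the joint law of the exponents of $p$ in the $f_i(s)$ with that in independent copies of $\bn$. The distance is always $O(1/p)$. It is $O(1/p^2)$ unless $p$ divides a leading coefficient or a resultant of two forms, and there are $O(L)$ such primes. Now sum over $p>z_0$.
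\end{proof}

We next define the large divisors to be prescribed. Let $\vartheta_1=1/2$ and $\vartheta_2=\vartheta_3=1/4$. Consider the $O(\log\ell)$ disjoint intervals
\[
(x^{(1-\eps)v},x^v],\qquad v=\tfrac13(\vartheta_i-\eps)(2/3)^j,\quad j\ge0,\quad x^v\ge z^2,
\]
and let $\cQ_i$ be the set of products of one prime from each. Every $q\in\cQ_i$ is rough and lies in $[x^{\vartheta_i-2\eps},x^{\vartheta_i-\eps}]$. Let $\lambda_i=(\sum_{q\in\cQ_i}1/q)^{-1}=L^{o(1)}$. Define
\begin{gather*}
\cR_i=\{1<r\le x^{1-\vartheta_i+3\eps}:\ rP^-(r)>x^{1-\eps}\},\qquad\beta_i=\sum_{r\in\cR_i}\frac1r,\\
A_i(n)=\lambda_i|\{q\in\cQ_i:q\mid n\}|,\qquad
E_i(n)=\lambda_i|\{(q,r)\in\cQ_i\times\cR_i:qr\mid n\}|.
\end{gather*}
For $0<|n|\le2x$, both $A_i(n)$ and $E_i(n)$ depend only on $n^\sharp$, which has $O(\ell^2)$ prime factors. Also, $P^-(r)>x^{\vartheta_i-4\eps}$ for $r\in\cR_i$. Hence
\begin{equation}\label{Abound}
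A_i(n),\,E_i(n)\le L^{o(1)}\qquad(0<|n|\le2x).
\end{equation}

\begin{lemma}\label{lem:fail}
We have $\beta_1<0.01$ and $\beta_2=\beta_3<0.46$. If $n\le2x$ is a positive integer not in $\cB$, with $n^\flat\in\cB$, $n^\flat\ge z^5$ and $n^\sharp>x^{1-\eps}$, then $A_i(n)\le E_i(n)$.
\end{lemma}

\begin{proof}
The members of $\cR_1$ are primes in $(x^{1/2-4\eps},x^{1/2+3\eps}]$, so $\beta_1\ll\eps$. The members of $\cR_2$ have at most three prime factors, and those with three contribute $O(\eps)$. Thus
\[
\beta_2\le\int_{1/2}^{3/4}\frac{du}u+\iint\frac{du\,dv}{uv}+O(\eps),
\]
where the double integral is over $u\le v$, $u+v\le3/4$, $2u+v\ge1$. This is the triangle with vertices $(\frac14,\frac12)$, $(\frac13,\frac13)$, $(\frac38,\frac38)$. Its area is $1/192$, and $uv\ge1/9$ on it. The first assertion follows, since $\log\frac32+\frac9{192}<0.453$.

Now let $q\in\cQ_i$ divide $n$. The two smallest primes of $q$ are less than $z^5$, and each later one is at most the product of its two predecessors. So $n^\flat q\in\cB$ by Lemma \ref{lem:mult}. Multiply this number by the prime factors of $n^\sharp/q$ in increasing order. As $n\notin\cB$, we must reach a prime $p$ exceeding the product $n^\flat qs$ formed so far. Then $r=n^\sharp/qs$ has $P^-(r)=p>n^\sharp/r$. Hence $r\in\cR_i$ and $qr\mid n$.
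\end{proof}

\begin{lemma}\label{lem:cancel}
Let $\Phi$ be as in Lemma \ref{lem:sieve}, with $y=z$. Let $g_1,\dots,g_k$ be linear forms with coefficients in $[-x^2,x^2]$ and with $z$-smooth leading coefficients. Suppose that $g_1$ is proportional to none of the others, and that $\vartheta_{i_1}+\dots+\vartheta_{i_k}\le1$. If $X\ge x^{1-\eps}$ and $I$ is an interval of length at most $X$, then
\[
\sum_{s\in I}\Phi(s)\prod_{j=1}^k\bigl(A_{i_j}(g_j(s))-1\bigr)=O(XL^{-\infty}).
\]
\end{lemma}

\begin{proof}
Expand the product using $A_i(n)-1=\lambda_i\sum_{q\in\cQ_i}(1_{q\mid n}-1/q)$. This expresses it as a combination of indicators of residue classes to rough moduli, with $q_1\cdots q_k\le x^{1-2\eps}$ in each term. We apply \eqref{APsum} to each class. Since $D^2=x^{\eps/2}$ and $\sum1/\lcm(q_1,\dots,q_k)\le L^{O(1)}$, the sum equals $|I|\overline\Phi$ times the mean value of the product, plus $O(XL^{-\infty})$.

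The mean of $\prod_j(1_{q_j\mid g_j(s)}-1/q_j)$ is zero if $q_1$ is coprime to $q_2\cdots q_k$. In the remaining terms, some prime $p>z$ divides $q_1$ and another $q_j$. The mean is then $O(1/\lcm(q_1,\dots,q_k))$, and this bound gains a further factor $1/p$ unless $p$ divides the resultant of $g_1$ and $g_j$. These terms contribute
\[
\ll L^{O(1)}\Bigl(\sum_{p>z}\frac1{p^2}+\frac Lz\Bigr)=O(L^{-\infty}).\qedhere
\]
\end{proof}

\section{The choice of the cores}

Let $u_0=\log z_0$ and $u_1=\log z_1$. For a squarefree core $n$, put
\[
S(u)=\frac{u_0}{2\eps}+\sum_{p\mid n,\ p\le e^u}\log p.
\]
Let $\cC$ be the set of squarefree cores with $S(u)>(1+\eps)u$ for all $u\in[u_0,u_1]$.

For fixed $\zeta>0$, let $\PP_\zeta$ give each squarefree core $n$ the probability $\zeta^{\omega(n)}/(nZ_\zeta)$, where
\[
Z_\zeta=\prod_{z_0<p\le z_1}(1+\zeta/p)=L^{\zeta+o(1)}.
\]
Under $\PP_\zeta$, the primes divide $n$ independently with probabilities $\zeta/(p+\zeta)$. It follows that
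\begin{equation}\label{expmom}
\EE_\zeta\, e^{S(u_1)/u_1}\ll1.
\end{equation}
For $0<\mu<1$ and $y\ge1$, define
\[
H_{\zeta,\mu}(y)=\int_0^\infty\bigl(e^{\zeta\Ein(t)-yt}-1\bigr)\frac{dt}{t^{1+\mu}},\qquad
\Ein(t)=\int_0^t\frac{1-e^{-v}}v\,dv.
\]
As a function of $y$, this is continuous and decreasing, is $O(y)$, and tends to $-\infty$. In Section \ref{sec:num} we check that
\begin{equation}\label{signs}
H_{2,\,0.288}(1)>0,\qquad H_{2.5,\,0.145}(1)<0,\qquad H_{4.24,\,0.01}(1)>0.
\end{equation}

\begin{lemma}\label{lem:survive}
Fix $\zeta$ and $\mu$, and let $\eps$ be sufficiently small. If $H_{\zeta,\mu}(1)>0$, then $\PP_\zeta(\cC)\ge L^{-\mu-o(1)}$. If $H_{\zeta,\mu}(1)<0$, then $\PP_\zeta(\cC)\le L^{-\mu+o(1)}$.
\end{lemma}

\begin{proof}
We adapt a martingale from the first passage theory of Ornstein--Uhlenbeck processes with jumps; see Hadjiev \cite{Had}. Write $H=H_{\zeta,\mu}$ and $m_u(t)=\EE_\zeta\,e^{-t(S(u)-S(u_0))}$. Since $S$ has independent increments,
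\[
\mathcal M(u)=\int_0^\infty\Bigl(\frac{e^{\zeta\Ein(tu_0)-tS(u)}}{m_u(t)}-1\Bigr)\frac{dt}{t^{1+\mu}}\qquad(u_0\le u\le u_1)
\]
is a martingale, on a finite probability space. Mertens' theorem and partial summation give
\begin{align*}
-\log m_u(t)&=\zeta\bigl(1+O(1/z_0)\bigr)\sum_{z_0<p\le e^u}\frac{1-p^{-t}}p\\
&=\zeta\Ein(tu)-\zeta\Ein(tu_0)+O\bigl(\min(1,tu)/u_0\bigr).
\end{align*}
On replacing $t$ by $t/u$, we find that
\[
\mathcal M(u)=u^\mu\bigl(H(S(u)/u)+o(1)\bigr),
\]
uniformly for $S(u)\ge u$.

Stop the martingale at the first $u$ with $S(u)\le(1+\eps)u$, or at $u_1$ if there is none, and let $\mathcal M'$ be the stopped value. For small $\eps$ we have $H(1/2\eps)<0$, so
\[
\EE_\zeta(-\mathcal M')=-\mathcal M(u_0)\asymp u_0^\mu.
\]
As $S$ is nondecreasing, outside $\cC$ we stop with $S(u)=(1+\eps)u$ exactly.

If $H(1)<0$, then $-\mathcal M'$ is always positive, and it is $\gg u_1^\mu$ on $\cC$. Hence $\PP_\zeta(\cC)\ll(u_0/u_1)^\mu=L^{-\mu+o(1)}$.

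If $H(1)>0$, we may assume $H(1+\eps)>0$, so that $\mathcal M'>0$ outside $\cC$. Then $\EE_\zeta(1_\cC\,S(u_1)/u_1)\gg L^{-\mu}$. By \eqref{expmom}, the part with $S(u_1)>2\ell u_1$ contributes $O(1/L)$. Therefore $\PP_\zeta(\cC)\gg L^{-\mu}/\ell$.
\end{proof}

We shall need the divisors of one of the cores to be well spread. As in Maier and Tenenbaum \cite{MT}, we measure this by a Fourier integral. With $\alpha=3.24/4.24$, let
\[
Q(n)=\int_{-1}^1\prod_{p\mid n}|1-\alpha+\alpha p^{it}|^2\,dt.
\]

\begin{lemma}\label{lem:W}
There are integers $\nu_1\le4.55\ell$ and $\nu_2\le2.9\ell$, and sets $\cW_1,\cW_2\subset\cC\cap[1,z_1^{2\ell}]$, with the following properties. Every $n\in\cW_i$ has $\omega(n)=\nu_i$. Every $n\in\cW_1$ has $Q(n)\le L^{-1+o(1)}$. The probabilities $\delta_i=\PP(\bn\in\cW_i)$ satisfy
\begin{equation}\label{deltas}
\delta_1\ge4.24^{-\nu_1}L^{3.23-o(1)},\qquad\delta_2\ge2^{-\nu_2}L^{0.712-o(1)}.
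\end{equation}
In particular, $\delta_1\delta_2^2\ge L^{-5.94}$.
\end{lemma}

\begin{proof}
By \eqref{expmom}, we have $\PP_\zeta(n>z_1^{2\ell})\ll L^{-2}$, which is negligible in what follows. By \eqref{signs} and Lemma \ref{lem:survive}, we have $\PP_2(\cC)\ge L^{-0.288-o(1)}$, while
\[
\PP_2(n\in\cC,\ \omega(n)>2.9\ell)\le0.8^{2.9\ell}\,\frac{Z_{2.5}}{Z_2}\,\PP_{2.5}(\cC)\le L^{-0.647+0.5-0.145}=L^{-0.292}.
\]
The pigeonhole principle now gives $\nu_2$ and $\cW_2$ with $\PP_2(\cW_2)\ge L^{-0.288-o(1)}$.

Next let $\zeta=4.24$. Then $\PP_\zeta(\cC)\ge L^{-0.01-o(1)}$, while
\[
\PP_\zeta(\omega(n)>4.55\ell)\le(4.24/4.55)^{4.55\ell}Z_{4.55}/Z_{4.24}\le L^{-0.011}.
\]
Since $2\alpha(1-\alpha)\zeta>3/2$, and
\[
\sum_{p\le z_1}\frac{1-\cos(t\log p)}p=\log(1+|t|u_1)+O(1)\qquad(|t|\le1),
\]
we have
\[
\EE_\zeta Q\ll u_0^3\int_{-1}^1(1+|t|u_1)^{-3/2}\,dt\le L^{-1+o(1)}.
\]
Adding a prime factor preserves membership in $\cC$ and cannot increase $Q$. Harris's inequality \cite{Har} therefore gives $\EE_\zeta(Q\mid\cC)\le\EE_\zeta Q$. So $Q\le2\,\EE_\zeta Q$ on at least half of $\cC$ by measure, and we obtain $\nu_1$ and $\cW_1$ with $\PP_\zeta(\cW_1)\ge L^{-0.01-o(1)}$.

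In both cases $\delta_i=\kappa Z_\zeta\zeta^{-\nu_i}\PP_\zeta(\cW_i)$, which yields \eqref{deltas}. Finally,
\[
4.55\log4.24+5.8\log2-3.23-1.424=5.9390\ldots.\qedhere
\]
\end{proof}

We now fix the remaining parameters. Let $\nu_1'$ and $\nu_2'$ be values of $j$ that maximize, respectively,
\[
\binom{\nu_1}j1.8^{2j}\qquad\text{and}\qquad\binom{\nu_2}j0.75^{2j}\,1.8^{2(\nu_2-j)}.
\]
Put $\nu=\nu_1'+\nu_2-\nu_2'$ and $\eta=0.004$, and let
\begin{gather*}
B=\frac1L\binom{\nu_1}{\nu_1'}\binom{\nu_2}{\nu_2'},\qquad
V=0.75^{-3\nu_2'}L^{0.75^3},\qquad G=1.8^{-3\nu}L^{1.8^3-1},\\
J=\frac{L^\eta V}{B\delta_1\delta_2^2}.
\end{gather*}
By Rankin's method, with $c_0$ running over squarefree cores,
\begin{equation}\label{VG}
\sum_{\omega(c_0)=\nu_2'}\frac1{c_0}\le V,\qquad\PP(\Omega(\bn)=\nu)\le GL^{o(1)}.
\end{equation}
The bounds on $\nu_1$ and $\nu_2$ give $1\le V\le L^3$ and $G\ge L^{-9}$.

\begin{lemma}\label{lem:J}
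We have $1\le J\le L^{11}$ and $J^3G^2\le V$.
\end{lemma}

\begin{proof}
Counting factorizations of the members of $\cW_1$ and $\cW_2$ into two cores, we get $\binom{\nu_1}{\nu_1'}\delta_1\le1/\kappa\le L$ and $\binom{\nu_2}{\nu_2'}\delta_2\le V$. Hence $J\ge1$. The bound $J\le L^{11}$ follows from $B\ge1/L$.

Since $1+1.8^2=4.24$ and $0.75^2+1.8^2=3.8025$, the two maxima above are at least $4.24^{\nu_1}/(\nu_1+1)$ and $3.8025^{\nu_2}/(\nu_2+1)$. Moreover,
\[
-1+3.23+1.424-\tfrac23(0.75^3+1.8^3-1)=0.15141\ldots
\]
and $2.9\log(4/3.8025)=0.14684\ldots$. So \eqref{deltas} gives
\[
\frac{B\delta_1\delta_2^2}{(VG)^{2/3}}\ge\Bigl(\frac{3.8025}4\Bigr)^{\nu_2}L^{0.1514}\ge L^{0.0045}\ge L^\eta.
\]
Cubing, we obtain $J^3G^2\le V$.
\end{proof}

\subsection{Checking the integrals numerically}\label{sec:num}

Let $g(t)=e^{\zeta\Ein(t)-t}$, so that $H_{\zeta,\mu}(1)$ is the integral of $(g(e^v)-1)e^{-\mu v}$ over the real line. We approximate it by the trapezoidal sum
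\[
\widetilde H=\log2\sum_{j\in\mathbb Z}(g(2^j)-1)2^{-\mu j}.
\]
Suppose that $|t|=r$ and $|\arg t|\le\pi/3$. Then $|\Ein(t)|\le r$. Also, $\Ein(t)=\gamma+\log t+\int_1^\infty e^{-tv}\,dv/v$, where $\gamma$ is Euler's constant and the integral is at most $\log(1+2/r)$ in absolute value. Hence, on each horizontal line with $|\operatorname{Im}v|\le\pi/3$, our integrand has $L^1$ norm at most
\[
K=\int_0^1\frac{e^{(\zeta+1)r}-1}{r^{1+\mu}}\,dr+\frac1\mu+e^{\gamma\zeta}\int_1^\infty(r+2)^\zeta e^{-r/2}\,\frac{dr}r.
\]
The error bound for the trapezoidal rule in a strip \cite[Theorem 5.1]{TW} gives
\[
|H_{\zeta,\mu}(1)-\widetilde H|\le\frac{2K}{e^{2\pi^2/(3\log2)}-1}<\frac K{6000}.
\]
The sums $\widetilde H$ are easy to evaluate, as their tails are very nearly geometric. To the digits shown, they are as follows.
\[
\begin{array}{c|c|c|c|c}
\zeta&\mu&\widetilde H&K&\text{error}\\\hline
2&0.288&0.020&<50&<0.009\\
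2.5&0.145&-0.146&<150&<0.025\\
4.24&0.01&6.0&<8000&<1.4
\end{array}
\]
This proves \eqref{signs}.

\begin{remark}
The first row is the delicate one, and it can be checked independently. The same sum places the zero of $H_{2,\mu}(1)$ at $\mu\approx0.2864$. This matches Weingartner's theorem \cite{W3} that the sum of $\tau(n)$ over practical $n\le x$ has order $x(\log x)^{0.7136125\ldots}$.
\end{remark}

\section{Proof of Theorem \ref{thm}}

Relabel the shifts so that $h_1\equiv h_3\pmod4$. Put $\Delta=\prod_{i<j}(h_i-h_j)$ and $\cW_3=\cW_2$. Let $Y$ be a constant that is large in terms of $\eps$, and fix $e_0$ with $2^{e_0}\ge Y^2$. A {\it block} is an interval $(t^{1/(1+\eps)},t]$, where
\[
t=z_0^{(1+\eps)^{-j}}\ge Y\quad(j\ge0)\qquad\text{or}\qquad t=z_1^{(1+\eps)^j}\le z^{1/3}\quad(j\ge1).
\]
There are $O(\log\ell)$ blocks. Let $\cN$ be the set of positive $n\le x$, with all $n+h_i\ne0$, that satisfy the following conditions.
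\begin{enumerate}[(a)]
\item We have $2^{e_0}\mid n+h_1$, $3^{e_0}\mid n+h_2$ and $5^{e_0}\mid n+h_3$.
\item Each $n+h_i$ has a prime factor in every block.
\item The core $w_i=(n+h_i)^*$ lies in $\cW_i$, and $n+h_i$ has exactly one prime factor $p_i$ in $(z^{1/3},z]$, counted with multiplicity. Further, $\gcd(w_ip_i,\Delta)=1$ and $z^{1/2}<p_1\le z^{2/3}$.
\item For each of $i=2,3$, there are at least $B$ pairs $(a,c)=(a_0p_1,c_0p_i)$ with
\[
a_0\mid w_1,\quad c_0\mid w_i,\quad\omega(a_0)=\nu_1',\quad\omega(c_0)=\nu_2',\quad Jc<a\le2Jc.
\]
\end{enumerate}
These conditions depend only on the three numbers $(n+h_i)^\flat$.

\begin{lemma}\label{lem:N}
We have $|\cN|\ge x\delta_1\delta_2^2L^{-o(1)}$. If $n\in\cN$, then each $(n+h_i)^\flat$ lies in $\cB$ and is at least $z^5$.
\end{lemma}

\begin{proof}
By (a), the numbers $n+h_i$ are divisible by $2^{e_0}$, $2\cdot3^{e_0}$ and $4\cdot5^{e_0}$, respectively. These are members of $\cB$ of size at least $Y^2$. Starting from one of them, multiply by a prime factor from each block and by the primes of $w_i$, in increasing order. We claim that each new prime is at most the current product.

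If the product is at least $t$ on entering the block that ends at $t$, it is at least $t^{1+\eps}$ on leaving it. The blocks below $z_0$ contribute at least $z_0^{1/2\eps}$. Since $w_i\in\cC$, the claim then holds for the primes of $w_i$, after which the product exceeds $z_1^{1+\eps}$. This proves the claim. The blocks above $z_1$ contribute at least $z^{1/4\eps}\ge z^5$, so Lemma \ref{lem:mult} gives the second assertion.

By \eqref{APsum}, we may estimate the density of $\cN$ with $n$ uniform in $\prod_{p\le z}\mathbb Z_p$. Conditions on disjoint sets of primes are then independent. Condition (a) has probability $\gg1$. If we cut each block into three parts with $\sum1/p\ge\eps/4$ and assign one part to each shift, we see that (b) has probability $L^{-o(1)}$.

As in Lemma \ref{lem:indep}, at a cost of $O(L^{-98})$ we may treat the three shifts as independent at primes exceeding $z_0$, and drop the coprimality to $\Delta$. Each pair $(w_i,p_i)$ then has probability $\asymp\kappa/(w_ip_i)$. So it suffices to show, for fixed $w_1,p_1,w_i$, that the primes $p_i$ satisfying (d) have reciprocal sum $L^{-o(1)}$.

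Let $X(p)$ be the proportion of the $BL$ pairs $(a_0,c_0)$ for which $J<a_0p_1/(c_0p)\le2J$. For each pair this confines $p$ to a dyadic interval inside $(z^{0.4},z^{0.8})$, since $a_0,c_0,J$ are all $z^{o(1)}$. Hence
\[
\sum_p\frac{X(p)}p\asymp\frac1{\log z},\qquad\sum_p\frac{X(p)^2}p\ll\frac{\varpi}{\log z},
\]
where $\varpi$ is the probability that two independent random pairs have values of $\log(a_0/c_0)$ within $1$ of each other.

Suppose $a_0$ is instead formed by keeping each prime of $w_1$ with probability $\alpha$. Then $\nu_1'$ is a most likely value of $\omega(a_0)$, so it has probability $\gg1/\ell$. Fej\'er's kernel therefore gives $\varpi\ll\ell^2Q(w_1)\le L^{-1+o(1)}$. The primes with $X(p)<1/L$ contribute $o(1/\log z)$ to the first sum. By the Cauchy--Schwarz inequality, the others have reciprocal sum $\gg1/(\varpi\log z)\ge L^{-o(1)}$.
\end{proof}

\begin{proposition}\label{prop}
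Let $\{i,j\}=\{2,3\}$. Uniformly for all functions $F_1,F_2:\mathbb N\to[-1,1]$,
\[
\sum_{n\in\cN}F_1\bigl((n+h_1)^\sharp\bigr)F_2\bigl((n+h_i)^\sharp\bigr)\bigl(A_j(n+h_j)-1\bigr)\ll|\cN|L^{-\eta/3}.
\]
\end{proposition}

We postpone the proof to Section \ref{sec:prop} and first deduce the theorem. We need the Bombieri--Vinogradov theorem for convolutions, in the following form. Let $F(k)=\sum_{k=pm,\,p\in I}f(m)$, where $I\subset[x^{1/20},x^{1/5}]$ is an interval and $|f|\le L$. If $x^{1-\eps/4}\le X\le2x$, $t\le X$ and $C$ is fixed, then
\begin{equation}\label{BV}
\sum_{d\le x^{1/2-\eps/2}}\tau(d)^C\max_{(b,d)=1}\Bigl|\sum_{\substack{k\le t\\k\equiv b\,(d)}}F(k)-\frac1{\varphi(d)}\sum_{\substack{k\le t\\(k,d)=1}}F(k)\Bigr|=O(XL^{-\infty}).
\end{equation}
This follows from \cite[Theorem 17.4]{IK} and the Siegel--Walfisz theorem. As usual, one separates $p$ and $m$ by cutting their ranges into short intervals, and removes $\tau(d)^C$ by Cauchy's inequality.

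\begin{lemma}\label{lem:two}
For distinct $i,j\in\{1,2,3\}$,
\[
\sum_{n\in\cN}E_i(n+h_i)A_j(n+h_j)\le(\beta_i+o(1))|\cN|.
\]
\end{lemma}

\begin{proof}
For $F=E_i$ or $F=A_i$, let $\Sigma(F)=\sum_{n\in\cN}F(n+h_i)A_j(n+h_j)$. Let $\Phi^+\ge0$ be the majorant of Lemma \ref{lem:sieve} for conditions (a)--(d). By \eqref{rankin} and \eqref{Abound}, the following changes cost $O(xL^{-\infty})$. We replace the indicator of $\cN$ by $\Phi^+$, summing over $n\le x$ with $n+h_i\ne0$. We require $w=(n+h_i)^\flat\le x^{\eps/4}$. In $A_j$ we keep only those $q$ that are coprime to $\Delta$.

Write $n+h_i=wk$. Then $k$ runs over the rough integers in an interval $I_w\subset[-2x/w,2x/w]$ of length $x/w$. The condition $q\mid n+h_j$ puts $k$ in a reduced class modulo $q$. A condition $n\equiv b\pmod d$ from $\Phi^+$ is either impossible or puts $k$ in a reduced class modulo $d/\gcd(d,w)$. We have $dq\le x^{1/2-3\eps/4}$.

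The restriction of $F$ to rough integers has the shape required for \eqref{BV}, with $p$ the largest prime of the member of $\cQ_i$. Since $q$ is rough, replacing $\varphi(q)$ by $q$ and dropping the conditions $(q,k\Delta)=1$ in the main terms has a negligible effect. Using $\lambda_j\sum1/q=1$, we get
\begin{equation}\label{SigmaF}
\Sigma(F)=\sum_w\sigma_w\sum_{\substack{k\in I_w\\k\text{ rough}}}F(k)+O(xL^{-\infty}).
\end{equation}
Here $\sigma_w\ge0$ is the mean of $\Phi^+(wk-h_i)$ over $k\in\prod_{p\le z}\mathbb Z_p^\times$. It does not depend on $F$.

Let $P=\prod_{p\le z}(1-1/p)$. By the fundamental lemma, a rough number $t\le x/(wz^\ell)$ has $(1+o(1))Px/(wt)$ rough multiples in $I_w$. So the inner sum in \eqref{SigmaF} is $(1+o(1))Px/w$ when $F=A_i$. When $F=E_i$, the terms with $qr\le x/(wz^\ell)$ contribute at most $(\beta_i+o(1))Px/w$. Each remaining $qr\le2x/w$ has $O(Px/(wqr)+1)$ rough multiples in $I_w$. Since $\cR_i$ has $O(Z/L)$ members up to any $Z$, these terms contribute
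\[
\ll\frac{Px}{w\ell}+\frac x{wL}=o\Bigl(\frac{Px}w\Bigr).
\]
Thus $\Sigma(E_i)\le(\beta_i+o(1))\Sigma(A_i)+O(xL^{-\infty})$. Finally, $\Sigma(A_i)=|\cN|+O(xL^{-\infty})$ by Lemma \ref{lem:cancel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Abbreviate $A_i(n+h_i)$ and $E_i(n+h_i)$ to $A_i$ and $E_i$. Let $\cN'$ be the set of $n\in\cN$ with all three $|n+h_i|$ in $\cB$. By \eqref{rankin}, only $O(xL^{-\infty})$ values of $n$ have some $(n+h_i)^\sharp\le x^{1-\eps}$. So Lemmas \ref{lem:fail} and \ref{lem:N} give
\[
\sum_{n\in\cN'}A_1A_2A_3\ge\sum_{n\in\cN}(A_1A_2A_3-E_1A_2A_3-A_1E_2A_3-A_1A_2E_3)-o(|\cN|).
\]
The first term on the right sums to $(1+o(1))|\cN|$, by Lemma \ref{lem:cancel}. By Proposition \ref{prop} and \eqref{Abound}, the other three products may be replaced by $E_1A_2$, $A_1E_2$ and $A_1E_3$, with error $o(|\cN|)$. Lemmas \ref{lem:two} and \ref{lem:fail} now show that
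\[
\sum_{n\in\cN'}A_1A_2A_3\ge(1-\beta_1-\beta_2-\beta_3-o(1))|\cN|\ge0.06\,|\cN|.
\]
With \eqref{Abound} and Lemmas \ref{lem:N} and \ref{lem:W}, we conclude that $|\cN'|\ge xL^{-5.94-o(1)}$.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sec:prop}

We treat $(i,j)=(2,3)$, the other case being identical. Denote the sum by $\Sigma$, and put
\[
U=A_3-1,\qquad h=h_2-h_1,\qquad h'=h_3-h_1,\qquad M=xV/J.
\]
By Lemmas \ref{lem:J} and \ref{lem:N},
\begin{equation}\label{Msize}
M\ge xL^{-11},\qquad B|\cN|\ge ML^{\eta-o(1)}.
\end{equation}
In this section $c$ runs over the products $c_0p$, where $c_0$ is a squarefree core with $\nu_2'$ prime factors and $z^{1/3}<p\le z$. Thus $\sum_c1/c\ll V$, by \eqref{VG}.

For $n\in\cN$, share a total weight $B$ equally among the pairs $(a,c)$ in condition (d) for $i=2$. Call these weights $\xi(n,a,c)$, and put $\xi=0$ in all other cases. Then $0\le\xi\le1$. Writing $n+h_1=am$ and $n+h_2=ck$, we have
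\[
B\Sigma=\sum_c\ \sum_{0<|m|\le2x/Jc}F_1(m^\sharp)\sum_a\xi(n,a,c)F_2(k^\sharp)U(n+h_3).
\]

\subsection{Removing $F_1$}

The number of terms in the inner sum varies with $m$ and $c$, and we compensate with a weight. For a core $w$, let
\[
\rho_1(w)=\PP\bigl(\bn w\in\cW_1,\ \omega(\bn)=\nu_1'\bigr),\qquad\rho_2(w)=\PP(\bn w\in\cW_2).
\]
Then
\[
\EE\rho_1(\bn)=\kappa\binom{\nu_1}{\nu_1'}\delta_1,\qquad\sum_{c_0}\frac{\rho_2(c_0)}{c_0}=\binom{\nu_2}{\nu_2'}\delta_2.
\]
Define
\[
\rho=\frac{B\delta_1\delta_2}V=\frac{L^\eta}{J\delta_2},\qquad\psi(m,c)=1+\frac{\rho_1(m^*)\rho_2(c^*)}\rho.
\]
Since $\rho\ge L^{-11}$, Lemma \ref{lem:indep} gives
\[
\sum_{c,m}\psi(m,c)\ll\frac xJ\Bigl(V+\frac{\kappa LB\delta_1\delta_2}\rho\Bigr)\le ML^{o(1)}.
\]
We apply the Cauchy--Schwarz inequality in $(m,c)$ with this weight. By \eqref{Abound}, the diagonal terms total at most $B|\cN|L^{o(1)}$. Hence
\begin{equation}\label{CS1}
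(B\Sigma)^2\le ML^{o(1)}\bigl(B|\cN|+|\Sigma'|\bigr),
\end{equation}
where
\[
\Sigma'=\sum_{c,m}\sum_{a\ne a'}F_2(k^\sharp)F_2(k'^\sharp)\,\frac{\xi(n,a,c)\xi(n',a',c)}{\psi(m,c)}\,U(n+h_3)U(n'+h_3),
\]
and $n'+h_1=a'm$, $n'+h_2=ck'$. In view of \eqref{Msize} and \eqref{CS1}, it suffices to prove that
\begin{equation}\label{goal}
|\Sigma'|\le ML^{\eta+o(1)}.
\end{equation}

\subsection{Removing $F_2$}

In a nonzero term of $\Sigma'$ we have $ck=am+h$, $ck'=a'm+h$ and $\gcd(aa'c,\Delta)=1$. So $c$ is coprime to $aa'm$, and $a'=a+jc$ with $0<|j|<J$. Following \cite{OAI}, we put
\begin{equation}\label{subst}
N=a'k,\qquad\text{so that}\qquad N-jh=ak'.
\end{equation}
As $a$ and $a'$ are $z$-smooth, $k^\sharp=N^\sharp$ and $k'^\sharp=(N-jh)^\sharp$.

For given $j,a,c$, the integer $m$ lies in one class modulo $c$. The map $m\mapsto N$ is a bijection from this class onto a class modulo $aa'$. For $N$ in that class, let
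\[
K_{a,c}(N,j)=\frac{\xi(n,a,c)\xi(n',a',c)}{\psi(m,c)}\,U(n+h_3)U(n'+h_3).
\]
Let $K_{a,c}(N,j)=0$ for other $N$, and put $K(N,j)=\sum_{a,c}K_{a,c}(N,j)$. Then
\[
|\Sigma'|\le\sum_{j,N}|K(N,j)|.
\]

If $K(N,j)\ne0$, then $|N|\le4Jx$ and $\Omega(N^*)=\Omega((N-jh)^*)=\nu$. By Lemma \ref{lem:indep} and \eqref{VG}, the number of such pairs $(N,j)$ is at most $xJ^2G^2L^{o(1)}$. By Lemma \ref{lem:J}, this is at most $ML^{o(1)}$. A second application of the Cauchy--Schwarz inequality reduces \eqref{goal} to
\begin{equation}\label{goal2}
\sum_{j,N}K(N,j)^2\le ML^{2\eta+o(1)}.
\end{equation}
We expand the square and consider the two kinds of terms in turn.

\subsection{The terms with $(a_1,c_1)\ne(a_2,c_2)$}

Fix $j$ and the two pairs. The product $K_{a_1,c_1}K_{a_2,c_2}$ is supported on at most one class $N=N_0+ds$, where $d=\lcm(a_1a_1',a_2a_2')\le z^4$ and $0\le N_0<d$. The four corresponding integers $n_1,n_1',n_2,n_2'$ are linear forms in $s$ with $z$-smooth leading coefficients. Requiring them to lie in $[1,x]$ confines $s$ to an interval of length $O(Jx/d)$. On this interval, the product of the factors $\xi$ and $1/\psi$ lies in $[0,1]$. It depends only on the $z$-smooth parts of the twelve forms obtained by adding $h_1,h_2,h_3$ to these four.

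There remain four factors $U$. For either pair $(a,c)$,
\[
n+h_3=\frac{cN}{a'}+h'-h,\qquad n'+h_3=\frac{c(N-jh)}a+h'-h.
\]
These vanish at $N=t$ and $N=t+jh'$, respectively, where $t=(h-h')(a/c+j)$. The fractions $a_1/c_1$ and $a_2/c_2$ are reduced, hence distinct, so the two values of $t$ differ. Since also $jh'\ne0$, the smallest of the four zeros occurs only once. Thus one of the four arguments of $U$ is proportional to none of the others.

As $4\vartheta_3=1$, Lemma \ref{lem:cancel} applies, and the sum over $N$ is $O(JxL^{-\infty}/d)$. Each $c$ is determined by $a,a',j$, and
\[
\sum_{d_1,d_2\le x}\frac{\tau(d_1)\tau(d_2)}{\lcm(d_1,d_2)}\ll L^8.
\]
So these terms contribute $O(xL^{-\infty})$ to \eqref{goal2}.

\subsection{The terms with $(a_1,c_1)=(a_2,c_2)$}

By \eqref{Abound}, these contribute at most $L^{o(1)}\sum\psi(m,c)^{-2}$. The sum is over $j,c,a,m$ in the ranges above, with $c\mid am+h$, $\gcd(a,c)=\gcd(aa'c,\Delta)=1$, and
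\begin{gather}
\omega(a^*)=\omega(a'^*)=\nu_1',\qquad a^*m^*,\ a'^*m^*\in\cW_1,\label{cond1}\\
c^*k^*,\quad c^*k'^*,\quad(am+h')^*,\quad(a'm+h')^*\in\cW_2.\label{cond2}
\end{gather}
Fix $j,c,a$, and write $m=m_0+cs$ with $0\le m_0<c$. Then $s$ runs over $\asymp x/(Jc^2)$ consecutive integers, and
\[
m,\qquad k,\qquad k',\qquad am+h',\qquad a'm+h'
\]
are linear forms in $s$. A prime dividing both coefficients of one of them would divide both $aa'c$ and $\Delta$, so there is none. As functions of $m$, they vanish at $0$, $-h/a$, $-h/a'$, $-h'/a$, $-h'/a'$. These points are distinct unless $a'/a$ equals $h/h'$ or $h'/h$. That excludes at most two values of $a$ for each $j,c$, which contribute $O(xz^{-1/3})$ in all.

For the other values of $a$, Lemma \ref{lem:indep} lets us replace the cores of the five forms by independent copies of $\bn$. Condition \eqref{cond2} then has probability $\rho_2(c^*)^2\delta_2^2$. Next we extend the sum over $a$ to all integers in $(Jc,2Jc]$, and apply Lemma \ref{lem:indep} to the forms $a$ and $a+jc$. Given $m^*$, condition \eqref{cond1} then has probability $\rho_1(m^*)^2$. Since $\rho_1(m^*)\rho_2(c^*)\le\rho\,\psi(m,c)$, the sum is
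\[
\ll\sum_{j,c}Jc\cdot\frac x{Jc^2}\bigl(\rho^2\delta_2^2+L^{-98}\bigr)\ll xJV\Bigl(\frac{L^{2\eta}}{J^2}+L^{-98}\Bigr)\ll ML^{2\eta}.
\]
This proves \eqref{goal2}, and with it Proposition \ref{prop}.\qed

\begin{remark}\label{rem:limits}
The loss in the exponent of Theorem \ref{thm} comes from Lemma \ref{lem:W}. To obtain the inequality in Lemma \ref{lem:J}, we used practical numbers with more than the usual number of prime factors. The restriction to triples has a different source. The two applications of the Cauchy--Schwarz inequality produce four copies of $U$, which limits the prescribed divisor to size $x^{1/4}$. That is enough to make the failure probability less than $1/2$ at one extra shift, but it is too little to share between two.
\end{remark}

\end{document}
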